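\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ints}{\mathbb{Z}}

\title{A short entropy proof of the convergence rate\\ for the supermarket model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supermarket model consists of $n$ unit-rate servers fed by a Poisson stream of rate $\lambda n$, with $0<\lambda<1$. Every arrival goes to the least loaded of $d\ge2$ randomly sampled servers.

Luczak and McDiarmid proved that the equilibrium law of one queue length lies at total variation distance $n^{-1}$ from its limit, up to logarithmic factors. We derive both the upper and the lower bound from the fact that the generator has mean zero in equilibrium. The proof uses no coupling, mixing estimate, concentration inequality or differential equation. A little more work removes the logarithms, and shows that $r$ queues are within $O(r^2/n)$ of being independent. A separate short argument gives the same rates, uniformly in time, for iid initial queue lengths.
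\end{abstract}

\section{Introduction}

Fix an integer $d\ge2$ and a real number $0<\lambda<1$. The supermarket model has $n$ servers, each with its own queue and with independent exponential service times of mean~1. Arrivals form a Poisson process of rate $\lambda n$. An arriving customer samples $d$ queues, independently and uniformly, and goes to the first of the shortest ones in the sample.

As $n\to\infty$, the proportion of queues holding at least $k$ customers follows the system
\begin{equation}\label{ode}
\dot v_k=F_k(v):=\lambda(v_{k-1}^d-v_k^d)-(v_k-v_{k+1})\quad(k\ge1),\qquad v_0=1.
\end{equation}
In equilibrium this proportion converges to $a_k=\lambda^{(d^k-1)/(d-1)}$; note that $a_0=1$ and $a_{k+1}=\lambda a_k^d$. These results go back to Vvedenskaya, Dobrushin and Karpelevich~\cite{vdk} and Mitzenmacher~\cite{mitz}. Graham~\cite{graham} proved that finitely many queues are asymptotically independent.

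Luczak and McDiarmid~\cite{lm07} determined the rate of convergence. Their upper bound rests on the coupling, rapid mixing and concentration results of~\cite{lm06}, which were later refined in~\cite{luczak}. Their lower bound needs a further combinatorial argument. A second route is Stein's method, which requires exponential stability of~(\ref{ode}) and estimates on the derivatives of its flow. In this way Ying~\cite{ying} bounded the mean square error for $d=2$ by $O(n^{-1}\ln^3n\,(\ln\ln n)^2)$. Gast~\cite{gast} obtained an $O(n^{-1})$ error for expectations in a class of models that includes the two-choice model; see also~\cite{gvh}. Thus the order $n^{-1}$ itself is not new.

Our purpose is to give a simpler proof of the main theorem of~\cite{lm07}, Theorem~\ref{thm.main} below. The whole proof is in Sections~\ref{sec.prelim} and~\ref{sec.eq}. It comes down to computing the drift of one weighted entropy, using only the inequality $\ln s\le s-1$.

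The closest earlier work is that of Kalimulina~\cite[Section~3.1]{kal}, on the critical load $\lambda=1-1/n$, where the limit is random. Writing $u_k$ for the proportion of queues of length at least $k$, she uses the smoothed entropy
\[
\sum_{k\ge1}d^{-k}\int_0^{u_k}\ln\frac{s+n^{-3}}{a_k}\,ds
\]
to bound the mean of $\sum_kd^{-k-1}(\lambda u_k^d-u_{k+1})^2$, and then iterates the map $s\mapsto\lambda s^d$. So the weighted entropy and this plan are already in her paper. Entropies of this form are classical in mass-action kinetics~\cite{hj}. Here we replace the integral by a sum over the lattice. This gives a pointwise drift inequality for the square roots of the $u_k$, with no smoothing and no remainder to estimate, and we show that the theorem at fixed load follows from it.

Let $X_t=(X_t(1),\dots,X_t(n))$ list the queue lengths at time $t$, counting customers in service. This Markov chain has a unique stationary law, which is exchangeable by symmetry, and $Y$ denotes a vector with that law. A \emph{tail sequence} is a sequence $1=z_0\ge z_1\ge\cdots$ tending to~0, and $\law_z$ is the law on $\ints_+$ giving mass $z_k$ to $\{k,k+1,\dots\}$. From any summable tail sequence, (\ref{ode}) has a unique solution taking values in the tail sequences. This fact and the existence and uniqueness of the stationary law (see~\cite{vdk,graham}) are needed to state the theorems. They are the only facts about the model that we quote.

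We write $\law(W)$ for the law of $W$. Positive constants $c,C$ may change from line to line. They depend only on $\lambda$ and $d$ unless we say otherwise. The five statements below are numbered as their counterparts in~\cite{lm07}.

\subsection{Single queues}

\begin{theorem}\label{thm.main}
For all $n\ge2$,
\[
\frac{\lambda^{d+1}(1-\lambda)^2}{16\,d^2\,n}\ \le\ \dtv\bigl(\law(Y(1)),\law_a\bigr)\ \le\ \frac{C\ln^2n}{n}.
\]
\end{theorem}

The bounds in~\cite{lm07} are $\Omega(n^{-1})$ and $O(n^{-1}\ln^2n\,\ln\ln n)$. The case $r=1$ of Theorem~\ref{thm.chaos} will remove the factor $\ln^2n$ as well.

\begin{corollary}\label{cor.mom}
For each integer $j\ge1$, the $j$th moment of $Y(1)$ exceeds that of $\law_a$ by an amount which is $\Omega(n^{-1})$ and $O(n^{-1}\ln^{j+2}n)$.
\end{corollary}

Away from equilibrium we assume that, for some $b\ge1$ and $\sigma>1$,
\begin{equation}\label{init}
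X_0(1),\dots,X_0(n)\text{ are iid, and }\pr(X_0(1)\ge k)\le b\sigma^{-k}\text{ for all }k.
\end{equation}
By Markov's inequality, this holds if the initial lengths are iid and stochastically dominated by a fixed variable with a finite exponential moment. The law of $X_t$ is then exchangeable for every $t$.

\begin{theorem}\label{thm.time}
Assume~(\ref{init}), and let $v(t)$ solve~(\ref{ode}) with $v_k(0)=\pr(X_0(1)\ge k)$. There is a constant $C=C(\lambda,d,b,\sigma)$ such that
\[
\sup_{t\ge0}\ \dtv\bigl(\law(X_t(1)),\law_{v(t)}\bigr)\le C/n.
\]
\end{theorem}

The corresponding bound in~\cite{lm07} is $O(n^{-\varepsilon})$ for some $\varepsilon>0$.

\subsection{Collections of queues}

\begin{theorem}\label{thm.chaos}
For $1\le r\le n$, the joint law of $Y(1),\dots,Y(r)$ is within total variation distance $Cr^2/n$ of each of $\law(Y(1))^{\otimes r}$ and $\law_a^{\otimes r}$.
\end{theorem}

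\begin{theorem}\label{thm.chaostime}
Assume~(\ref{init}). There is a constant $C=C(\lambda,d,b,\sigma)$ such that, for $1\le r\le n$ and $t\ge0$, the joint law of $X_t(1),\dots,X_t(r)$ is within total variation distance $Cr^2/n$ of $\law(X_t(1))^{\otimes r}$.
\end{theorem}

In~\cite{lm07} the factor $r^2$ is replaced by a power of $\ln\ln n$ or $\ln n$ whose exponent is at least $r$. That paper also treats some initial states which are not iid; we do not consider those.

\section{Preliminaries}\label{sec.prelim}

For a state $x\in\ints_+^n$, let $u_k=u_k(x)$ be the proportion of indices $i$ with $x(i)\ge k$. Put
\[
p_k=\lambda u_k^d,\qquad q_k=u_{k+1}\qquad(k\ge0).
\]
Each jump of the chain changes exactly one $u_k$, with $k\ge1$. This $u_k$ rises by $1/n$ at rate $n(p_{k-1}-p_k)$, and falls by $1/n$ at rate $n(q_{k-1}-q_k)$. The total jump rate is at most $2n$. Let $G$ be the generator.

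In equilibrium we evaluate functions of the state at $Y$, and write $m_k=\E u_k$. By exchangeability, $\law(Y(1))=\law_m$.

\begin{lemma}\label{lem.balance}
If the changes in $f$ at the jumps of the chain are bounded, then $\E\,Gf(Y)=0$. In particular,
\begin{equation}\label{balance}
m_{k+1}=\lambda\,\E u_k^d\qquad(k\ge0),
\end{equation}
and so $m_1=\lambda$ and $m_k\le\lambda^k$.
\end{lemma}

\begin{proof}
For bounded $f$ this is stationarity. In general, truncate $f$ at $\pm N$. Truncation does not increase the size of the jumps, so we may let $N\to\infty$ by bounded convergence. For~(\ref{balance}) take $f=\sum_{j>k}u_j$, for which $Gf=p_k-q_k$.
\end{proof}

We also use Taylor's inequality
\begin{equation}\label{taylor}
0\le s^d-z^d-dz^{d-1}(s-z)\le\tbinom d2(s-z)^2\qquad(s,z\in[0,1]),
\end{equation}
and the formulae $\dtv(\mu,\nu)=\sum_k(\nu\{k\}-\mu\{k\})^+=\frac12\|\mu-\nu\|_1$.

\section{Distribution of a single queue length}

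\subsection{Equilibrium case}\label{sec.eq}

The sequence $a$ is determined by the recursion $a_{k+1}=\lambda a_k^d$. We measure how badly a state violates this recursion by
\[
D=\sum_{k\ge0}d^{-k-1}\bigl(\sqrt{p_k}-\sqrt{q_k}\bigr)^2 .
\]

\begin{lemma}\label{lem.entropy}
In equilibrium, $\E D\le1/n$.
\end{lemma}

\begin{proof}
Consider the entropy
\[
H=\sum_{k\ge1}d^{-k}\sum_{i=1}^{nu_k}\ln\frac{i}{na_k},
\]
which is a finite sum in every state. Since $a_k\ge\lambda^{d^k}$, a jump changes $H$ by at most $\ln(n/\lambda)$. By Lemma~\ref{lem.balance} it therefore suffices to prove that, in every state,
\begin{equation}\label{drift}
n^{-1}GH\le n^{-1}-D.
\end{equation}

Fix a state, and let $K$ be its largest queue length. Put
\[
h_k=d^{-k}\ln\frac{u_k}{a_k}\quad(0\le k\le K),\qquad
h_k^+=d^{-k}\ln\frac{u_k+1/n}{a_k}\quad(1\le k\le K+1).
\]
A rise in $u_k$ adds $h_k^+$ to $H$, and a fall subtracts $h_k$. We sum by parts, using $h_0=p_{K+1}=q_K=0$ and $h_k^+\ge h_k$:
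\begin{align*}
n^{-1}GH&=\sum_{k=1}^{K+1}(p_{k-1}-p_k)h_k^+-\sum_{k=1}^{K}(q_{k-1}-q_k)h_k\\
&\le\sum_{k=0}^{K}p_k(h_{k+1}^+-h_k)+\sum_{k=0}^{K-1}q_k(h_k-h_{k+1}).
\end{align*}
The weights $d^{-k}$ are chosen so that $h_k=d^{-k-1}\ln(p_k/a_{k+1})$. Hence $a_{k+1}$ cancels from both differences, and
\[
n^{-1}GH\le\sum_{k=0}^Kd^{-k-1}\Bigl(p_k\ln\frac{q_k+1/n}{p_k}+2q_k\ln\sqrt{\frac{p_k}{q_k}}\,\Bigr),
\]
where the second term in the bracket is read as 0 for $k=K$. As $\ln s\le s-1$, the bracket is at most
\[
\Bigl(q_k+\frac1n-p_k\Bigr)+\bigl(2\sqrt{p_kq_k}-2q_k\bigr)=\frac1n-\bigl(\sqrt{p_k}-\sqrt{q_k}\bigr)^2.
\]
This gives~(\ref{drift}), because $p_k=q_k=0$ for $k>K$ and $\sum_{k\ge0}d^{-k-1}\le1$.
\end{proof}

\begin{lemma}\label{lem.iterate}
In every state, $\Delta_k:=|\sqrt{u_k}-\sqrt{a_k}|\le3d^k\sqrt D$ for all $k$.
\end{lemma}

\begin{proof}
The map $s\mapsto\sqrt\lambda\,s^d$ is $d$-Lipschitz on $[0,1]$. It sends $\sqrt{a_k}$ to $\sqrt{a_{k+1}}$, and it sends $\sqrt{u_k}$ to $\sqrt{p_k}$, which is within $d^{(k+1)/2}\sqrt D$ of $\sqrt{u_{k+1}}$. So $\Delta_{k+1}\le d\Delta_k+d^{(k+1)/2}\sqrt D$. Since $\Delta_0=0$, we get $d^{-k}\Delta_k\le\sqrt D\sum_{i\ge1}d^{-i/2}\le3\sqrt D$.
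\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Write $e_k=m_k-a_k$, so that $e_0=0$ and, by~(\ref{balance}), $e_{k+1}=\lambda\E(u_k^d-a_k^d)$.

\emph{Upper bound.} As $|u_k-a_k|\le2\Delta_k$, the last two lemmas give $\E(u_k-a_k)^2\le36d^{2k}/n$. So by~(\ref{taylor}),
\[
0\le e_{k+1}-\lambda da_k^{d-1}e_k\le18\,d^{2k+2}/n,
\]
and induction yields $0\le e_k\le36d^{2k}/n$. Let $K$ be the least integer with $a_K\le1/n$; then $d^K\le C\ln n$. Since $\law_a\{k\}-\law_m\{k\}=e_{k+1}-e_k\le e_{k+1}$,
\[
\dtv(\law_m,\law_a)\le a_K+\sum_{k=1}^Ke_k\le\frac{Cd^{2K}}n\le\frac{C\ln^2n}n.
\]

\emph{Lower bound.} Let $\alpha=p_0-p_1$ and $\beta=q_0-q_1$. Then
\[
G(u_1-\lambda)^2=2(u_1-\lambda)(\alpha-\beta)+(\alpha+\beta)/n.
\]
By~(\ref{balance}), $\E\alpha=\E\beta=\lambda-m_2\ge\lambda(1-\lambda)$. Also $|\alpha-\beta|\le|p_0-q_0|+|p_1-q_1|\le4d\sqrt D$. Now Lemma~\ref{lem.balance}, the Cauchy--Schwarz inequality and Lemma~\ref{lem.entropy} give
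\[
\frac{\lambda(1-\lambda)}n\le\E\bigl[(u_1-\lambda)(\beta-\alpha)\bigr]\le4d\sqrt{\frac{\Var u_1}{n}}.
\]
Finally, $\E u_1^d\ge(\E u_1^2)^{d/2}\ge\lambda^{d-2}\,\E u_1^2$ by Jensen's inequality, so
\[
\dtv(\law_m,\law_a)\ge e_2=\lambda(\E u_1^d-\lambda^d)\ge\lambda^{d-1}\Var u_1\ge\frac{\lambda^{d+1}(1-\lambda)^2}{16\,d^2\,n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.mom}]
The difference of the moments is $\sum_{k\ge1}(k^j-(k-1)^j)e_k$. All terms are non-negative, so the sum is at least $e_2\ge c/n$. For the upper bound, use $e_k\le\dtv(\law_m,\law_a)$ when $k\le2\ln n/\ln(1/\lambda)$, and $e_k\le\lambda^k$ for larger $k$.
\end{proof}

\subsection{Non-equilibrium case}\label{sec.noneq}

This subsection proves Theorem~\ref{thm.time}, and does not use the entropy. It combines two known devices: a weighted $\ell_1$-norm of the kind used by Mitzenmacher~\cite{mitz}, and the subtraction of a stochastic convolution, familiar from stochastic evolution equations~\cite{dpz}.

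We assume~(\ref{init}), and allow constants to depend also on $b$ and $\sigma$. Write $u(t)=u(X_t)$ and $m(t)=\E u(t)$. Thus $\law(X_t(1))=\law_{m(t)}$, $\dot m=\E F(u)$ and $m(0)=v(0)$. Fix $\rho$ with $1<\rho<\min(\sigma,1/\lambda)$.

\begin{lemma}\label{lem.tails}
For all $k$ and $t$, both $m_k(t)$ and $v_k(t)$ are at most $C\rho^{-k}$.
\end{lemma}

\begin{proof}
Let $z$ be $m$ or $v$. Then $\dot z_k=J_{k-1}-J_k$, where $J_k$ is $\lambda\E u_k^d-m_{k+1}$ or $\lambda v_k^d-v_{k+1}$ respectively. In both cases $-z_{k+1}\le J_k\le\lambda z_k-z_{k+1}$. So $\dot z_k\le z_{k-1}$, and induction on $k$ gives $z_k(t)\le b\sigma^{-k}e^{\sigma t}$. We may therefore differentiate $T=\sum_{k\ge1}(\rho^k-1)z_k$ term by term:
\[
\dot T=(\rho-1)\sum_{k\ge0}\rho^kJ_k\le(\rho-1)\bigl(\lambda-(\rho^{-1}-\lambda)T\bigr).
\]
Since $\rho^{-1}>\lambda$ and $T(0)\le C$, we have $T(t)\le C$ for all $t$.
\end{proof}

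For any tail sequence $z$ we have $F(z)-F(v(t))=B(z-v(t))$, where the linear map $B=B_{z,t}$ acts on sequences with $y_0=0$ by
\[
(By)_k=\alpha_{k-1}y_{k-1}-(\alpha_k+1)y_k+y_{k+1},\qquad
\alpha_k=\lambda\sum_{i=0}^{d-1}z_k^{d-1-i}v_k(t)^i .
\]
Whatever $z$ is, $0\le\alpha_k\le d$, and $\alpha_k\le\lambda/(1-v_k(t))$ when $v_k(t)<1$.

Fix $\theta$ with $1<\theta<\sqrt\rho$, so that $\lambda\theta<1$. By Lemma~\ref{lem.tails} there are constants $K\ge1$ and $\gamma\in[\frac12,1)$ such that $\theta\alpha_k\le\gamma$ for all $k\ge K$, all $z$ and all $t$. Set $g_1=1$, and let $g_{k+1}$ be $g_k/(2d)$ for $k<K$ and $\theta g_k$ for $k\ge K$. Let $w_0=0$ and $w_k=g_1+\dots+g_k$. For $k\ge1$ we have $w_k\ge1$, and both $g_k$ and $w_k$ are within constant factors of $\theta^k$. So for some constant $\kappa>0$,
\begin{equation}\label{weights}
\alpha_kg_{k+1}-g_k\le-(1-\gamma)g_k\le-\kappa w_k\qquad(k\ge1).
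\end{equation}
Put $\|y\|_w=\sum_{k\ge1}w_k|y_k|$. Then $\|By\|_w\le C\|y\|_w$, and $\dtv(\law_z,\law_{z'})\le\|z-z'\|_w$ for tail sequences $z,z'$.

\begin{lemma}\label{lem.stable}
Let $z(t)$ be a measurable path of tail sequences. Suppose that $y(t)$ has absolutely continuous coordinates, that $\dot y=B_{z(t),t}\,y+\eta(t)$ for almost all $t$, and that $\|y\|_w$ and $\|\eta\|_w$ are bounded on bounded intervals. Then
\[
\|y(t)\|_w\le e^{-\kappa t}\|y(0)\|_w+\int_0^te^{-\kappa(t-s)}\|\eta(s)\|_w\,ds .
\]
\end{lemma}

\begin{proof}
For almost all $t$,
\[
\tfrac d{dt}|y_k|\le\alpha_{k-1}|y_{k-1}|-(\alpha_k+1)|y_k|+|y_{k+1}|+|\eta_k|.
\]
Multiply by $w_k$ and sum, which is legitimate since $\|\dot y\|_w$ is locally bounded. The coefficient of $|y_k|$ is the left side of~(\ref{weights}). Hence $\frac d{dt}\|y\|_w\le-\kappa\|y\|_w+\|\eta\|_w$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop.conc}
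For all $t\ge0$, $\E\|u(t)-v(t)\|_w^2\le C/n$.
\end{proposition}

\begin{proof}
Let $M(t)=u(t)-u(0)-\int_0^tF(u(s))\,ds$. Each $M_k$ is a martingale whose predictable quadratic variation grows at rate at most $2u_{k-1}/n$. Put $Z(t)=\int_0^te^{-(t-s)}\,dM(s)$. By Lemma~\ref{lem.tails}, $\E Z_k(t)^2\le C\rho^{-k}/n$. By~(\ref{init}), the same bound holds for $\E(u_k(0)-v_k(0))^2$. Since $\sum_kw_k\rho^{-k/2}<\infty$, Minkowski's inequality gives
\begin{equation}\label{noise}
\E\|Z(t)\|_w^2\le C/n,\qquad\E\|u(0)-v(0)\|_w^2\le C/n.
\end{equation}
Now $dZ=dM-Z\,dt$. So $y=u-v-Z$ has absolutely continuous coordinates, and
\[
\dot y=F(u)-F(v)+Z=By+(BZ+Z),\qquad B=B_{u(t),t}.
\]
On a bounded interval only finitely many coordinates of $u$ and $Z$ are ever non-zero. Thus Lemma~\ref{lem.stable} applies to each sample path, and
\[
\|u(t)-v(t)\|_w\le\|Z(t)\|_w+\|u(0)-v(0)\|_w+C\int_0^te^{-\kappa(t-s)}\|Z(s)\|_w\,ds.
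\]
Take $L^2$-norms and use~(\ref{noise}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.time}]
We have $\dot m=F(m)+\eta$, where $\eta_k=\lambda(R_{k-1}-R_k)$ and $R_k=\E u_k^d-m_k^d$. By~(\ref{taylor}),
\[
0\le R_k\le\tbinom d2\Var u_k\le\tbinom d2\E(u_k-v_k)^2.
\]
As $w_k\ge1$, Proposition~\ref{prop.conc} gives $\|\eta\|_w\le C\,\E\|u-v\|_w^2\le C/n$. Lemma~\ref{lem.stable}, with $z=m$ and $y=m-v$, now shows that $\|m(t)-v(t)\|_w\le C/n$ for all $t$.
\end{proof}

\section{Asymptotic chaos}

\subsection{Equilibrium case}

We first pass from the empirical law of the queue lengths to the joint law of $r$ queues. The last step of the following lemma is the usual comparison of sampling with and without replacement, as in~\cite{df}.

\begin{lemma}\label{lem.exch}
Let $W$ be an exchangeable random vector in $\ints_+^n$. Let $\mu$ be the empirical law of its coordinates, and let $\bar\mu=\E\mu=\law(W(1))$. Suppose that $\E\,\dtv(\mu,\nu)^2\le\delta$ for some non-random law $\nu$. Then
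\[
\dtv(\E\mu^{\otimes r},\bar\mu^{\otimes r})\le8r^2\delta\qquad(r\ge1).
\]
For $r\le n$, the joint law of $W(1),\dots,W(r)$ is within total variation distance $8r^2\delta+r^2/n$ of $\bar\mu^{\otimes r}$.
\end{lemma}

\begin{proof}
By convexity $\dtv(\bar\mu,\nu)\le\sqrt\delta$, so $\E\|\mu-\bar\mu\|_1^2\le16\delta$. Given $S\subseteq\ints_+^r$, let $\phi(s)=(\bar\mu+s(\mu-\bar\mu))^{\otimes r}(S)$ for $0\le s\le1$. Then $\E\phi'(0)=0$ and $|\phi''|\le r^2\|\mu-\bar\mu\|_1^2$. So $|\E\phi(1)-\phi(0)|\le8r^2\delta$, which is the first claim.

Next, $\E\mu^{\otimes r}$ is the law of $(W(I_1),\dots,W(I_r))$, where the indices are independent and uniform. They are distinct with probability at least $1-r^2/n$. Given that they are distinct, this vector has the law of $(W(1),\dots,W(r))$.
\end{proof}

The square roots in Lemma~\ref{lem.iterate} allow us to control the whole empirical law $\law_u$ without losing a logarithm.

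\begin{lemma}\label{lem.tv}
In every state, $\dtv(\law_u,\law_a)\le C\sqrt D$.
\end{lemma}

\begin{proof}
Fix $k$. The function $\psi(s)=\min(s^2,a_k)$ is $2\sqrt{a_k}$-Lipschitz on $[0,1]$, and
\[
u_k-u_{k+1}\ge\psi(\sqrt{u_k})-\psi(\sqrt{u_{k+1}}),\qquad
a_k-a_{k+1}=\psi(\sqrt{a_k})-\psi(\sqrt{a_{k+1}}).
\]
So by Lemma~\ref{lem.iterate},
\[
\law_a\{k\}-\law_u\{k\}\le2\sqrt{a_k}\,(\Delta_k+\Delta_{k+1})\le12\,d^{k+1}\sqrt{a_k}\,\sqrt D.
\]
Sum over $k$, noting that $a_k$ decays doubly exponentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.chaos}]
By Lemmas~\ref{lem.entropy} and~\ref{lem.tv}, we may apply Lemma~\ref{lem.exch} with $W=Y$, $\nu=\law_a$ and $\delta=C/n$. This proves the claim about $\bar\mu^{\otimes r}=\law(Y(1))^{\otimes r}$. Since $\dtv(\bar\mu^{\otimes r},\law_a^{\otimes r})\le r\,\dtv(\bar\mu,\law_a)$, it remains to show that $\dtv(\bar\mu,\law_a)\le C/n$.

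For a law $\nu$ on $\ints_+$, let $\Phi\nu$ be the law of a variable which is 0 with probability $1-\lambda$, and otherwise is 1 plus the minimum of $d$ independent samples from $\nu$. On tail sequences, $\Phi$ sends $z$ to $(1,\lambda z_0^d,\lambda z_1^d,\dots)$. So~(\ref{balance}) says that $\bar\mu=\E\,\Phi\mu$. As $\Phi\nu$ is the image of $\nu^{\otimes d}$ under a fixed Markov kernel, Lemma~\ref{lem.exch} gives
\[
\dtv(\bar\mu,\Phi\bar\mu)\le\dtv(\E\mu^{\otimes d},\bar\mu^{\otimes d})\le C/n.
\]
Iterating the formula for the tails shows that $\Phi^j\nu$ agrees with $\law_a$ on $\{0,\dots,j-1\}$. Its remaining part is $a_j$ times the law of $j$ plus the minimum of $d^j$ independent samples from $\nu$. Hence $\Phi^j\nu\to\law_a$ in total variation, and $\Phi^j$ is $a_jd^j$-Lipschitz for $\dtv$. Therefore
\[
\dtv(\bar\mu,\law_a)\le\sum_{j\ge0}\dtv(\Phi^j\bar\mu,\Phi^{j+1}\bar\mu)\le\dtv(\bar\mu,\Phi\bar\mu)\sum_{j\ge0}a_jd^j\le C/n.\qedhere
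\]
\end{proof}

\subsection{Non-equilibrium case}

\begin{proof}[Proof of Theorem~\ref{thm.chaostime}]
Proposition~\ref{prop.conc} gives $\E\,\dtv(\law_{u(t)},\law_{v(t)})^2\le C/n$ for all $t$. Apply Lemma~\ref{lem.exch} with $W=X_t$ and $\nu=\law_{v(t)}$.
\end{proof}

\end{document}
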